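\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nolistsep}

\newcommand{\NF}{\operatorname{NF}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\occ}{\overline{\mathfrak{c}}}
\newcommand{\tA}{\widetilde{A}_2}
\newcommand{\tC}{\widetilde{C}_2}
\newcommand{\tG}{\widetilde{G}_2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}

\title{Lattices in two-dimensional Euclidean buildings:\\ complete rewriting systems}
\author{Claude}
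\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groups acting properly and cocompactly on Euclidean buildings are automatic. Otto asked whether every automatic group has a finite complete rewriting system. In this paper, the answer is shown to be positive for all such groups when the building is thick, irreducible and of dimension two. The building may be exotic, and no transitivity is assumed. For type-preserving actions, every rule rewrites two consecutive letters. As an application, we obtain finite complete rewriting systems for all cocompact lattices in $\mathrm{Sp}_4(\mathbb{Q}_p)$ and $G_2(\mathbb{Q}_p)$, and for some infinite simple groups with property~(T).
\end{abstract}

\section{Introduction}

A \emph{rewriting system} on an alphabet $S$ is a set of rules $u\to v$, where $u,v\in S^*$. A rule is applied to a word by replacing a factor $u$ with $v$. The system is \emph{complete} if it is terminating (there is no infinite sequence of rewritings) and confluent. Every element of the monoid it presents then has exactly one irreducible representative. A finite complete system solves the word problem, and it yields a free resolution of finite type by the Anick--Groves--Squier theorem~\cite{Brown}. Such systems are known for surface groups, polycyclic groups, Artin groups of finite type, and free-by-cyclic groups, among others; see \cite{GL} for a recent account. The following question of Otto is Problem~91 in the RTA list of open problems~\cite{OSM}:
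\begin{center}
\emph{Does every automatic group admit a finite complete rewriting system?}
\end{center}

Euclidean buildings are a classical source of automatic groups. After the work of Gersten--Short~\cite{GS}, Cartwright--Shapiro~\cite{CS} and Noskov~\cite{Noskov}, \'Swi\k{a}tkowski~\cite{Sw} established biautomaticity for every group $\Gamma$ acting properly and cocompactly on such a building. In these results, special vertices are joined by preferred paths which can be recognized locally. Suppose that $\Gamma$ is simply transitive on the relevant vertices, as are the $\tA$-groups of Cartwright, Mantero, Steger and Zappa~\cite{CMSZ}. Then paths are words, and one rewrites a word by correcting two consecutive letters at a time. Normal forms governed by pairs of letters were studied in general by Dehornoy and Guiraud~\cite{DG}.

A general lattice has many orbits of vertices. The same rules then present only a groupoid. Identifying its objects gives a system for the free product of $\Gamma$ with a free group. It is an open problem whether such a free factor can always be removed. It is equally open whether finite complete systems pass to subgroups of finite index \cite{PW,GL}, although they do pass to overgroups of finite index, by a theorem of Groves and Smith~\cite{GrSm}. The same free factor appears in the recent results of Gray and Linton~\cite{GL} on graphs of free groups and on $3$-manifold groups.

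We answer Otto's question for every group acting properly and cocompactly on a thick irreducible Euclidean building of dimension two (Theorem~\ref{T:Main}). Our main concern is with the types $\tC$ and $\tG$, for which we know of no earlier result of this kind. The type $\tA$ is included because the proof is uniform.

The preferred paths are recalled in Section~\ref{S:Paths}, and their stability is estimated in Section~\ref{S:Busemann}. Such a path may avoid a given $\Gamma$-orbit for an arbitrarily long time. In Section~\ref{S:Spurs} we show that it can always reach this orbit by a short side trip, called a \emph{spur}, such that both the way out and the way back fit into preferred paths. In Section~\ref{S:NF}, spurs are used to cut paths into group elements. This gives a normal form on $\Gamma$ which is recognized on pairs of letters (Proposition~\ref{PR:Local}).

The main difficulty is termination. Rules can lengthen words, and each rule creates new spurs, which later rules treat as part of the path. In Section~\ref{S:Markers} we shadow a word by a path without spurs, and show that the distance between the two stays bounded. The reason is that this distance is contracted by a definite factor whenever a spur is added to it. Termination is deduced in Section~\ref{S:Termination}. That section also contains applications to $p$-adic lattices and to the simple Kazhdan groups of Titz Mite and Witzel~\cite{TMW}.

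The contraction is specific to dimension two (Remark~\ref{R:Rank}). We do not settle Otto's question for buildings of higher dimension, nor for automatic groups in general.

\section{Normal paths}\label{S:Paths}

Fix a thick, locally finite building $X$ of type $\tA$, $\tC$ or $\tG$, with its complete system of apartments and its CAT(0) metric $|xy|$. Our references are \cite{AB} for buildings and \cite{BH} for CAT(0) geometry. The chambers of $X$ are called \emph{alcoves}, and the vertices and chambers at infinity are called \emph{ideal}. We use four classical facts.
\begin{enumerate}[label=(B\arabic*)]
\item Two alcoves lie in a common apartment, and so do an alcove and an ideal chamber \cite[Chapter~11]{AB}.
\item Two sectors with the same tip and opposite germs lie in a common apartment \cite{Parreau}.
\item In the link of a vertex, any two chambers have a common opposite chamber \cite[3.30]{Tits}.
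\item The number of alcoves containing a panel depends only on the type of the panel, and is constant in type $\tA$ \cite{Parkinson}.
\end{enumerate}

In type $\tA$, let $V$ be the set of all vertices. Otherwise, let $V$ be the set of vertices of one fixed special type. In an apartment with origin in $V$, the points of $V$ form a lattice. Its dominant elements are the non-negative integer combinations of two vectors $\omega_1,\omega_2$, which make the angle
\[\theta=\pi/3,\quad \pi/4,\quad \pi/6\]
in the three respective types. For instance, in type $\tC$ the lattice is $\mathbb{Z}^2$, with $\omega_1=(1,0)$ and $\omega_2=(1,1)$. Scale the metric so that $1\le|\omega_i|\le2$.

An oriented segment, a ray, a direction or an ideal vertex has \emph{type $i$} if, in an apartment, it points along a Weyl image of $\omega_i$. Reversing the orientation turns type $i$ into type $i^*$, where $i^*=3-i$ in type $\tA$, and $i^*=i$ otherwise. An ideal chamber $\cc$ has one vertex $\cc_i$ of each type $i$. Since two directions at a point lie in a common apartment, we have

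\begin{observation}\label{O:Angles}
At any point of $X$, directions of types $i$ and $j$ make an angle which is a multiple of $\theta$. This multiple is even if $i=j$, and odd otherwise.
\end{observation}

Take $x,y\in V$. An ideal chamber is \emph{aimed from $x$ at $y$} if the corresponding sector with tip $x$ contains $y$. In such a sector one has $y=x+m_1\omega_1+m_2\omega_2$. The vector $\vec d(x,y)=m_1\omega_1+m_2\omega_2$ does not depend on the sector. Neither does the parallelogram spanned at $x$ by $m_1\omega_1$ and $m_2\omega_2$, since it is the combinatorial convex hull of $x$ and $y$.

\begin{notation}
The side of type $i$ of this parallelogram issuing from $x$ is denoted by $\sigma_i(x,y)$. The \emph{normal path} $P(x,y)$ follows $\sigma_1(x,y)$, and then the side of type $2$ ending at $y$. These two segments, possibly trivial, are its \emph{straight parts}. A \emph{step} of type $i$ is a segment $[x,y]$ with $x,y\in V$ and $\vec d(x,y)=\omega_i$. Thus $P(x,y)$ consists of $n(x,y):=m_1+m_2$ steps.
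\end{notation}

Two consecutive steps, of types $i$ and $j$, form a \emph{normal turn} if $i\le j$ and their angle at the common vertex is at least $\pi-\theta$. By Observation~\ref{O:Angles}, this angle is then $\pi$ if $i=j$, and $\pi-\theta$ if $i<j$. The following local recognition property is classical; compare \cite{Noskov,Sw}.

\begin{lemma}\label{L:Local}
A sequence of steps from $x$ to $y$ is $P(x,y)$ if and only if all its turns are normal.
\end{lemma}

\begin{proof}
The turns of $P(x,y)$ are clearly normal. Conversely, a path with normal turns consists of a geodesic $[x,q]$ of type $1$ and a geodesic $[q,y]$ of type $2$. If both are non-trivial, they make the angle $\pi-\theta$ at $q$. Their directions at $q$ thus lie in two opposite chambers of the link. By (B1), these chambers are the germs of two sectors with tip $q$, containing $x$ and $y$ respectively. By (B2), the path lies in an apartment, where it is visibly $P(x,y)$.
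\end{proof}

\section{Busemann estimates}\label{S:Busemann}

Throughout the paper, the constants implied by $O(\cdot)$ depend only on the type of $X$. A ray or a segment \emph{covers} a segment with the same origin \emph{up to $r$} if it contains this segment, except for a final piece of length at most $r$.

For an ideal vertex $\xi$ with Busemann function $b_\xi$, put $\beta_\xi(u,v)=b_\xi(u)-b_\xi(v)$. This is the progress made towards $\xi$ when going from $u$ to $v$. It is $1$-Lipschitz in each variable, and concave in $v$. For $x,y\in V$ and $\xi$ of type $i$, put
\[d_i(x,y)=\big\langle \vec d(x,y),\,\omega_i/|\omega_i|\big\rangle,\qquad \mu_\xi(x,y)=\text{the length of }[x,\xi)\cap\sigma_i(x,y).\]

\begin{lemma}\label{L:Slope}
Let $\xi$ be an ideal vertex of type $i$.
\begin{enumerate}
\item If $[u,v]$ is any segment of type $i$ with $\beta_\xi(u,v)\ge|uv|-r$, then $[u,\xi)$ covers $[u,v]$ up to $2r$.
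\item For $x,y\in V$ one has $\beta_\xi(x,y)\le d_i(x,y)$, with equality if $\xi$ is a vertex of a chamber aimed from $x$ at $y$. If $\beta_\xi(x,y)\ge d_i(x,y)-r$, then $[x,\xi)$ covers $\sigma_i(x,y)$ up to $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a segment, the slope of $-b_\xi$ is the cosine of the angle with the direction to $\xi$. On a segment of type $i$, this slope is $1$ as long as the segment follows the ray to $\xi$. Afterwards it is at most $\cos2\theta\le1/2$, by Observation~\ref{O:Angles} and concavity. This gives Point~1.

For Point~2, go from $x$ to $y$ along $\sigma_i(x,y)$, and then along a side of the other type $j$. On the latter, the slope is at most $\cos\theta$. It remains to note that $d_i=|\sigma_i|+|\sigma_j|\cos\theta$. The equality case is a computation in the sector.
\end{proof}

So $d_i$ is the maximum of the $\beta_\xi$ over all $\xi$ of type $i$. Hence it satisfies the triangle inequality, and is $1$-Lipschitz in each variable. The functions $|\sigma_1|$, $|\sigma_2|$ and $n$ are linear combinations of $d_1$ and $d_2$, so they are $O(1)$-Lipschitz. We also get

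\begin{observation}\label{O:Aim}
Let $\cc$ be aimed from $x$ at $y$, and let $x',y'\in V$ satisfy $|xx'|,|yy'|\le r$. Then $\beta_{\cc_i}(x',y')\ge d_i(x',y')-4r$, and so $[x',\cc_i)$ covers $\sigma_i(x',y')$ up to $8r$.
\end{observation}

The function $\ell=d_1+d_2$ is a metric on $V$, since $d_i(y,x)=d_{i^*}(x,y)$. Put
\[\gain(x,y,z)=\ell(x,y)+\ell(y,z)-\ell(x,z).\]
This is the sum of the defects in the triangle inequalities for $d_1$ and $d_2$. Therefore
\begin{equation}\label{E:Additive}
\big|\vec d(x,y)+\vec d(y,z)-\vec d(x,z)\big|=O(\gain(x,y,z)).
\end{equation}
Moreover, each $d_i$ takes values in a discrete subgroup of $\mathbb{R}$, so \emph{positive gains are bounded away from zero}.

\begin{lemma}\label{L:Stable}
\begin{enumerate}
\item For $x,y,z\in V$, the side $\sigma_i(x,z)$ covers $\sigma_i(x,y)$ up to $O(\gain(x,y,z))$.
\item Let $\xi,\xi'$ be ideal vertices of the same type, and let $x,u\in X$. If $[x,\xi)$ and $[x,\xi')$ share a length $s$, then $[u,\xi)$ and $[u,\xi')$ share a length at least $s-4|xu|$.
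\item The function $\mu_\xi$ is $O(1)$-Lipschitz in each variable.
\item Let $x$ lie on a line with ideal vertices $\eta,\xi$ as its ends, and let $u\in X$. Then the ray $[u,\xi)$, without its initial piece of length $4|xu|$, lies on a line with the same ends.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $\cc$ be aimed from $x$ at $z$. Then
\[\beta_{\cc_i}(x,y)\ge d_i(x,z)-d_i(y,z)\ge d_i(x,y)-\gain(x,y,z).\]
So $[x,\cc_i)$ covers $\sigma_i(x,y)$ up to twice the gain. The side $\sigma_i(x,z)$ is an initial piece of this ray, and it is long enough by \eqref{E:Additive}.
\item Denote by $x_t$ and $u_t$ the points at distance $t$ along $[x,\xi)$ and $[u,\xi)$. Convexity gives $|x_tu_t|\le|xu|$. Hence $\beta_{\xi'}(u,u_s)\ge s-2|xu|$, and Lemma~\ref{L:Slope} applies.
\item For the second variable, use Point~1 and $\gain(x,y,y')\le4|yy'|$. For the first one, put $r=|xx'|$ and $s=\mu_\xi(x,y)$. Let $i$ be the type of $\xi$, and let $\cc$ be aimed from $x$ at $y$. By Point~2, the rays $[x',\xi)$ and $[x',\cc_i)$ share a length at least $s-4r$. The latter covers $\sigma_i(x',y)$ up to $8r$, and $|\sigma_i(x',y)|\ge s-O(r)$. So $\mu_\xi(x',y)\ge s-O(r)$.
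\item With the notation of Point~2, one has $\beta_\eta(u_t,u)\ge t-2|xu|$. The segment $[u_t,u]$ has the type of $\eta$. So, for all $t$, the ray $[u_t,\eta)$ covers it up to $4|xu|$.\qedhere
\end{enumerate}
\end{proof}

The \emph{width} of a piecewise geodesic path $\lambda$, seen from an ideal vertex $\xi$, is the arc length integral
\[w_\xi(\lambda)=\int_\lambda\sin\angle(\dot\lambda,\xi).\]

\begin{lemma}\label{L:Width}
Let $\lambda$ join $u$ to $u'$. Take $x\in[u,\xi)$ with $|ux|$ at least the length of $\lambda$, and let $x'\in[u',\xi)$ satisfy $\beta_\xi(x,x')=0$. Then $|xx'|\le w_\xi(\lambda)$.
\end{lemma}

\begin{proof}
Every ray from a point of $\lambda$ to $\xi$ meets the horosphere through $x$. Project $\lambda$ to this horosphere along these rays. Cut $\lambda$ into segments contained in alcoves. By (B1), each segment is projected inside an apartment, orthogonally onto a line perpendicular to the direction of $\xi$. The image of $\lambda$ is thus a path from $x$ to $x'$ of length $w_\xi(\lambda)$.
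\end{proof}

\section{Spurs}\label{S:Spurs}

From now on, a group $\Gamma$ acts on $X$ by type-preserving automorphisms, with finite stabilizers and finitely many orbits of vertices. Fix $o\in V$.

\begin{lemma}\label{L:Hit}
Every step is the first step of a geodesic segment which is made of steps and ends in $\Gamma o$.
\end{lemma}

\begin{proof}
Fix a type $i$. All steps in this proof are of type $i$.

We first check that steps, with their orientation forgotten, connect $V$. In type $\tA$, every edge is a step in one of its two directions. In the other types, galleries reduce the claim to two distinct vertices $y,y'\in V$ lying in alcoves with a common panel. Choose a third alcove on this panel, and an apartment containing it together with the alcove of $y$. Take $y$ as the origin and its alcove as the fundamental one. The point $x=\omega_i$ lies beyond the wall of the panel. So the retraction onto our apartment centred at an alcove containing $x$ sends $y'$ to $y$. Thus $\vec d(x,y')=\vec d(x,y)=\omega_i$, which proves the claim.

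Write $s\to s'$ if the steps $s,s'$ form a normal turn. Given $s=[x,y]$, take an apartment containing $s$, and retract onto it from an alcove containing the final germ of $s$. The endpoints of the successors of $s$ are exactly the preimages of the point $2y-x$. By (B4), their number $a\ge1$ does not depend on $s$. Similarly, every step has the same number $a'$ of predecessors.

We now use a standard mass count. The \emph{mass} of a $\Gamma$-invariant set of steps, or of pairs of steps, is the sum over its orbits of the inverse order of the stabilizer. Computing the mass of all pairs $s\to s'$ in two ways, one gets $a=a'$. Let $B$ be the set of steps for which the lemma fails. It is closed under taking successors. So the pairs $s\to s'$ with $s\in B$ are among those with $s'\in B$. These two sets have the same mass, and hence coincide. Thus $B$ is also closed under taking predecessors.

By (B3), two steps with the same origin have a common predecessor. So either all or none of the steps issuing from a vertex lie in $B$. The same alternative occurs at both ends of any step, and hence on the whole of $V$. Since a step ending at $o$ is not in $B$, the set $B$ is empty.
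\end{proof}

\begin{definition}
Let $s^-,s^+$ be two steps of the same type $i$, forming a normal turn at $x$. A \emph{spur} for this turn is a non-trivial geodesic from $x$ to a point of $\Gamma o$ such that:
\begin{itemize}
\item it is made of steps of type $1^*$ if $i=1$, and of type $2$ if $i=2$;
\item $s^-$ followed by the spur is a normal path;
\item the reversed spur followed by $s^+$ is a normal path.
\end{itemize}
\end{definition}

The choice of types has the following consequence.

\begin{observation}\label{O:Straight}
If $i=1$, then the reversed spur followed by $s^+$ is a geodesic. If $i=2$, then $s^-$ followed by the spur is a geodesic.
\end{observation}

\begin{proposition}\label{PR:Spur}
There is an integer $C$ such that every normal turn between steps of the same type has a spur with at most $C$ steps.
\end{proposition}

\begin{proof}
In the link of $x$, choose two chambers containing the directions along $s^-$ and $s^+$, and a chamber opposite to both. The vertex of the latter having the prescribed type makes an angle at least $\pi-\theta$ with both directions. Take a step in the direction of this vertex, and extend it by Lemma~\ref{L:Hit}. The two resulting turns have types $(1,1^*)$ and $(1,1)$ if $i=1$, and types $(2,2)$ and $(2^*,2)$ if $i=2$. So they are normal. The bound $C$ exists because there are finitely many orbits of turns.
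\end{proof}

\section{A normal form on the lattice}\label{S:NF}

Put
\begin{equation}\label{E:Constants}
E=\frac{2C+2}{1-\cos\theta},\qquad R=E+2C+2.
\end{equation}
Choose an integer $D\ge R$ such that $D/R$ is large. How large depends only on the type of $X$: we will need finitely many inequalities of the form $O(R)<D$. Put $L=16D$. In geometric expressions, we write $g$ for the vertex $go$.

Consider a normal path with $L$ steps. It changes type at most once. So, for $k=10D$ or $k=14D$, its steps numbered $k-2D+1,\ldots,k+2D$ all have the same type. Take the smaller such $k$, and call the end of the $k$th step the \emph{cut}. The \emph{type} of the cut is that of the surrounding steps. For each such path starting at $o$, choose once and for all a spur at the cut with at most $C$ steps, and an element $s\in\Gamma$ such that this spur ends at $so$.

For $g,h\in\Gamma$ with $n(g,h)>L$, put $\pi(g,h)=gs$, where $s$ is the element chosen for the first $L$ steps of $P(1,g^{-1}h)$. Translating by $g$, we get a cut and a spur on $P(g,h)$. The construction and Lemma~\ref{L:Local} give

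\begin{observation}\label{O:Cut}
Put $f=\pi(g,h)$, and let $x$ be the cut of $P(g,h)$.
\begin{enumerate}
\item The element $f$ depends only on $g$ and on the first $L$ steps of $P(g,h)$.
\item The cut lies at least $2D$ steps away from both ends of its straight part.
\item The path $P(g,f)$ is $P(g,x)$ followed by the spur. So $10D<n(g,f)\le L$.
\item The path $P(f,h)$ is the reversed spur followed by $P(x,h)$. So $0<n(f,h)<n(g,h)$.
\end{enumerate}
\end{observation}

Our alphabet is the finite set
\[S=\{\,s\in\Gamma\setminus\{1\}\;|\;n(1,s)\le L\,\}.\]
We separate the letters of a word by bars. Define $\NF\colon\Gamma\to S^*$ by induction on $n(1,h)$. The word $\NF(1)$ is empty, $\NF(s)=s$ for $s\in S$, and otherwise
\[\NF(h)=s\,|\NF(s^{-1}h),\qquad\text{where }s=\pi(1,h).\]
The word $\NF(h)$ represents $h$. A pair $s|t$ of letters is \emph{normal} if $\NF(st)=s|t$, that is, if $n(1,st)>L$ and $\pi(1,st)=s$. Our rules are
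\begin{equation}\label{E:Rules}
s|t\;\longrightarrow\;\NF(st)\qquad\text{for all non-normal pairs } s|t.
\end{equation}

\begin{proposition}\label{PR:Local}
An irreducible word representing $h\in\Gamma$ is equal to $\NF(h)$.
\end{proposition}

\begin{proof}
Use induction on the length $p$ of the word $s_1|\cdots|s_p$. The case $p\le2$ holds by definition. For $p\ge3$, put $g_1=s_1$ and $g_2=s_1s_2$. Then $g_1=\pi(1,g_2)$; let $x$ be the corresponding cut. By induction, $g_2=\pi(g_1,h)$. So $P(g_1,g_2)$ and $P(g_1,h)$ share their first $10D$ steps. These consist of the reversed spur from $g_1$ to $x$, followed by at least $10D-C\ge9D$ steps of $P(x,g_2)$.

It follows that all the turns of the concatenation of $P(1,x)$ and $P(x,h)$ are normal. This concatenation is therefore $P(1,h)$, and it shares at least $19D>L$ initial steps with $P(1,g_2)$. Hence $\pi(1,h)=s_1$, and the induction hypothesis completes the proof.
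\end{proof}

It remains to show that the rules \eqref{E:Rules} terminate.

\section{Markers and a potential}\label{S:Markers}

A word $s_1|\cdots|s_p$ will be viewed as the \emph{chain} of its partial products $g_0=1,g_1,\ldots,g_p$. The entries other than the two ends are called \emph{joints}. Applying a rule amounts to the following operations. First, a joint with neighbours $g,h$ is \emph{deleted}. If $n(g,h)>L$, then the joint $\pi(g,h)$ is \emph{inserted} between them, and this is repeated for the pair $(\pi(g,h),h)$ as long as necessary. If $g=h$, then one of these two entries is deleted as well; it can be chosen to be a joint, unless the word becomes empty.

We will attach to every entry a nearby vertex, and record why it stays nearby. Given $z\in V$ and an ideal vertex $\xi$ of type $j$, say that an ideal chamber $\cc$ is \emph{close to $\xi$ at $z$} if the rays $[z,\cc_j)$ and $[z,\xi)$ share a length at least $D/4$.

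\begin{definition}
A \emph{marking} of a chain assigns to each entry $g$ a \emph{marker} $z\in V$, and declares the entry either plain or tied. A \emph{plain} entry has $z=go$; the two ends are always plain. A \emph{tied} entry comes with a piecewise geodesic $\lambda$ from $go$ to $z$ of length at most $R$, and with two ideal vertices $\xi^+,\xi^-$, such that:
\begin{enumerate}
\item[(T$^+$)] $w_{\cc_1}(\lambda)\le E$ for every ideal chamber $\cc$ close to $\xi^+$ at $z$;
\item[(T$^-$)] $w_{\cc_{2^*}}(\lambda)\le E$ for every ideal chamber $\cc$ close to $\xi^-$ at $z$.
\end{enumerate}
\end{definition}

Denote by $z^-$ and $z^+$ the markers of the previous and the next entry. The two \emph{deficits} of a tied entry are
\[\delta^\pm=\max\{\,0,\;D-\mu_{\xi^\pm}(z,z^\pm)\,\}.\]
The \emph{potential} of a marked chain with markers $z_0,\ldots,z_p$ is
\[\Phi=\sum_{j=1}^p\ell(z_{j-1},z_j)+\varepsilon\sum_{\text{tied entries}}(\delta^++\delta^-)\;\ge\;0.\]
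The constant $\varepsilon>0$ depends only on the type of $X$, and is fixed in the next proof.

\begin{lemma}\label{L:Delete}
\begin{enumerate}
\item Deleting a joint with marker $z$ decreases $\Phi$ by at least $\frac12\gain(z^-,z,z^+)$.
\item If a tied joint has a deficit greater than $D/2$, then making it plain decreases $\Phi$ by at least~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Point~1, the first sum decreases by the gain. The only deficits which can grow are $\delta^+$ for the previous entry and $\delta^-$ for the next one. By Point~1 of Lemma~\ref{L:Stable}, they grow by $O(\gain(z^-,z,z^+))$. So a small enough $\varepsilon$ works.

In Point~2, one marker moves by at most $R$. The first sum and the deficits of the neighbours change by $O(R)$, by Point~3 of Lemma~\ref{L:Stable}. So $\Phi$ decreases by at least $\varepsilon D/2-O(R)\ge1$.
\end{proof}

The next result is the heart of the paper.

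\begin{proposition}\label{PR:Insert}
Consider a marked chain whose deficits are all at most $D/2$. Let $g,h$ be consecutive entries with markers $z,z'$, and suppose that $n(g,h)>L$. Then $f=\pi(g,h)$ can be inserted as a tied joint without moving the other markers and without increasing $\Phi$. Its marker is the end of a step of $P(z,z')$. It lies on the straight part having the type of the cut, at distance at least $D$ from both ends of this part.
\end{proposition}

\begin{proof}
In an apartment containing $g$ and $h$, choose an ideal chamber $\cc$ aimed from $g$ at $h$. The opposite chamber $\occ$ is aimed from $h$ at $g$. Let $x$ be the cut, and suppose first that it has type~$1$. The line through $g$ and $x$ in our apartment has the ends $\xi=\cc_1$ and $\eta=\occ_{1^*}$. Let $\lambda$ be the path attached to $g$; it is constant if $g$ is plain.

\smallskip
\textbf{The width of the old path.} We claim that
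\begin{equation}\label{E:OldWidth}
w_\xi(\lambda)\le E.
\end{equation}
This is trivial if $g$ is plain. Otherwise, let $j$ be the type of the vertex $\xi^+$ attached to $g$. The ray $[z,\xi^+)$ shares a length at least $D/2$ with $\sigma_j(z,z')$. By Observation~\ref{O:Aim}, the ray $[z,\cc_j)$ covers this side up to $8R$. So $\cc$ is close to $\xi^+$ at $z$, and (T$^+$) gives \eqref{E:OldWidth}.

\smallskip
\textbf{The new marker.} Let $x'\in[z,\xi)$ satisfy $\beta_\xi(x,x')=0$. Then $|zx'|$ differs from $|gx|$ by at most $R$, and Lemma~\ref{L:Width} gives $|xx'|\le E$. By Point~4 of Lemma~\ref{L:Stable}, the ray $[z,\xi)$ without its initial piece of length $4R$ lies on a line $\Lambda$ with ends $\eta,\xi$. In particular, $x'\in\Lambda$. Our two lines bound a flat strip, possibly degenerate. Hence, at each of its points, the segment $[x,x']$ is perpendicular to the rays to $\xi$ and to $\eta$.

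Divide $[z,\xi)$ into steps, and let $y\in V$ be the last division point on $[z,x']$. Thus $|yx'|\le2$. The cut $x$ is at distance at least $2D$ from both ends of $\sigma_1(g,h)$. The length of $\sigma_1(z,z')$ differs from that of $\sigma_1(g,h)$ by $O(R)$, and $[z,\xi)$ covers $\sigma_1(z,z')$ up to $8R$. Consequently,
\begin{equation}\label{E:OnSide}
y\in\sigma_1(z,z'),\text{ and this side follows $\Lambda$ for a length at least $D$ on both sides of $y$.}
\end{equation}

Give $f$ the marker $y$ and the ideal vertices $\xi^+=\xi$, $\xi^-=\eta$. Its path $\lambda_f$ consists of the reversed spur from $f$ to $x$, the segment $[x,x']$, and the segment $[x',y]$. The length of $\lambda_f$ is at most $2C+E+2=R$.

\smallskip
\textbf{Condition (T$^+$) for $f$.} Let $\cc'$ be close to $\xi$ at $y$. By Point~2 of Lemma~\ref{L:Stable}, the directions to $\cc'_1$ and to $\xi$ coincide at every point of $\lambda_f$. The reversed spur points towards $\xi$ by Observation~\ref{O:Straight}, and $[x',y]$ lies on $\Lambda$. So only the middle segment contributes to the width, and $w_{\cc'_1}(\lambda_f)=|xx'|\le E$.

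\smallskip
\textbf{Condition (T$^-$) for $f$.} Let $\cc'$ be close to $\eta$ at $y$. For the same reason, the directions to $\cc'_{1^*}$ and to $\eta$ coincide along $[x,x']$, so they are perpendicular to this segment. Take a piece of the segment contained in an alcove, and an apartment containing this alcove and $\cc'$. In this plane, the directions to the two vertices of $\cc'$ make the angle $\theta$. So our piece makes the angle $\pi/2\pm\theta$ with the direction to the other vertex $\cc'_{2^*}$. By \eqref{E:Constants},
\begin{equation}\label{E:Contraction}
w_{\cc'_{2^*}}(\lambda_f)\le2C+E\cos\theta+2=E.
\end{equation}

\smallskip
\textbf{The potential.} Since $y$ lies on $P(z,z')$, one has $\ell(z,y)+\ell(y,z')=\ell(z,z')$. Both deficits of $f$ vanish by \eqref{E:OnSide}.

If $g$ is tied, replace its vertex $\xi^+$ with $\xi$. Condition (T$^+$) still holds for $g$: if $\cc'$ is close to $\xi$ at $z$, then $w_{\cc'_1}(\lambda)=w_\xi(\lambda)\le E$, by Point~2 of Lemma~\ref{L:Stable} and \eqref{E:OldWidth}. The deficit $\delta^+$ of $g$ becomes zero.

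If $h$ is tied, its deficit $\delta^-$ does not change. Indeed, $\sigma_{2^*}(z',y)=\sigma_{2^*}(z',z)$, while $\sigma_{1^*}(z',y)$ is an initial piece of $\sigma_{1^*}(z',z)$ of length at least $D$. So $\Phi$ does not increase.

\smallskip
\textbf{Cuts of type $2$.} We used only two properties of the cut and its spur. First, $x$ lies on $\sigma_1(g,h)$ at distance at least $2D$ from its ends. Second, the ray from $f$ to $\cc_1$ starts with the reversed spur. A cut of type $2$ lies on $\sigma_{2^*}(h,g)$ at distance at least $2D$ from its ends. By Observation~\ref{O:Straight}, the ray from $f$ to $\occ_{2^*}$ then starts with the reversed spur. So the same proof applies after the exchanges
\[g\leftrightarrow h,\qquad z\leftrightarrow z',\qquad \cc\leftrightarrow\occ,\qquad +\leftrightarrow-,\]
with the types exchanged by $1\leftrightarrow2^*$ and $2\leftrightarrow1^*$.
\end{proof}

\begin{remark}\label{R:Rank}
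Estimate \eqref{E:Contraction} rests on the fact that a segment perpendicular to one edge of a Weyl chamber is oblique to the other. In higher dimension a segment can be perpendicular to two edges, and the factor $\cos\theta$ is lost.
\end{remark}

\section{Termination and applications}\label{S:Termination}

\begin{proposition}\label{PR:Terminate}
The rules \eqref{E:Rules} are terminating.
\end{proposition}

\begin{proof}
Suppose that there is an infinite sequence of rewritings. Declare all entries of the initial chain plain, and carry the marking along. Before each insertion, make tied joints with a deficit greater than $D/2$ plain, one at a time, until none is left. Then apply Proposition~\ref{PR:Insert}. The potential never increases, and positive gains are bounded away from zero. So, by Lemma~\ref{L:Delete}, from some moment on no joint is made plain and all deletions have zero gain.

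\smallskip
\textbf{The path through the markers stabilizes.} Let $\gamma$ be the concatenation of the normal paths between consecutive markers. Insertions do not change $\gamma$. By \eqref{E:Additive}, a deletion with zero gain replaces a piece of $\gamma$ whose steps have the types $1^p2^q1^{p'}2^{q'}$ with one whose steps have the types $1^{p+p'}2^{q+q'}$. If $qp'>0$, this decreases the number of pairs of steps of $\gamma$ in which type $2$ comes before type $1$. If $q=0$ or $p'=0$, apply Point~1 of Lemma~\ref{L:Stable} from the left or the right end respectively. It shows that the deleted marker lies on the new normal path, so $\gamma$ is unchanged.

Hence $\gamma$ is eventually constant. From then on each entry has a fixed \emph{position} along $\gamma$, counted in steps. The position of a new joint lies strictly between those of its neighbours. The number of joints is thus bounded.

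\smallskip
\textbf{Reduction to one normal path.} Call an entry \emph{permanent} if it is never deleted. There are finitely many of these, including the two ends. Wait until they are all present. Choose two consecutive permanent entries $a,b$ between which infinitely many deletions occur. From now on we consider only joints between $a$ and $b$. Each of them is eventually deleted. After each rewriting there is at least one, since otherwise none would ever appear again. Denote the marker of an entry $g$ by $z_g$, and count positions from $z_a$.

Wait until all the current joints have been deleted. Every remaining joint was inserted at a normal turn of $\gamma$. So, by Lemma~\ref{L:Local}, the part of $\gamma$ between $z_a$ and $z_b$ is $P(z_a,z_b)$. Consecutive markers are separated by a length at least $D$ along this path. Distinct entries from $a$ to $b$ are therefore distinct in $\Gamma$, and rules with empty right-hand side no longer apply there. By Point~3 of Observation~\ref{O:Cut}, each joint was inserted at least $10D-O(R)$ steps after its left neighbour.

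Wait once more until all the current joints have been deleted. Call a joint \emph{late} if its left neighbour at the time of its insertion was not $a$. A late joint has position at least $20D-O(R)\ge19D$. A joint which is not late stays adjacent to $a$ as long as it exists. So the right neighbour of any joint is either late or $b$. We claim that eventually
\begin{equation}\label{E:Claim}
P(a,h)\text{ and }P(a,b)\text{ share more than $L$ initial steps, for every late joint $h$.}
\end{equation}
Let $m$ be the number of steps of type $1$ in $P(z_a,z_b)$.

\smallskip
\textbf{The case $m\ge17D$.} Let $\xi$ be the vertex of type $1$ of a chamber aimed from $a$ at $b$. By Observation~\ref{O:Aim}, $\mu_\xi(z_a,z_b)\ge17D|\omega_1|-8R$. For a late joint $h$, the sides $\sigma_1(z_a,z_h)$ and $\sigma_1(z_a,z_b)$ share $17D$ steps. So $\mu_\xi(z_a,z_h)$ satisfies the same bound. By Point~3 of Lemma~\ref{L:Stable}, both $P(a,h)$ and $P(a,b)$ follow the ray $[a,\xi)$ for at least $17D-O(R)>L$ steps.

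\smallskip
\textbf{The case $m<17D$.} The markers of late joints now lie on the part of type $2$ of $P(z_a,z_b)$. So these joints come from cuts of type $2$. Let $\tau$ be the straight part of type $2$ of $P(a,b)$. Let $\eta$ be the vertex of type $2^*$ of a chamber aimed from $b$ at $a$, so that $\tau\subset[b,\eta)$.

Call a late joint \emph{good} if the cut which produced it and the step preceding this cut lie on $\tau$, with the same orientation. Let $h$ be good, with cut $x_h$. By Observation~\ref{O:Straight}, the path $P(a,h)$ follows $P(a,b)$ until $x_h$, and then the spur. Since $n(a,x_h)\ge19D-O(R)$, the joint $h$ satisfies \eqref{E:Claim}. Also, the ray $[h,\eta)$ consists of the reversed spur followed by $[x_h,\eta)\subset[b,\eta)$.

We now show that a late joint $f=\pi(g,h)$ is good whenever $h$ is good or equal to $b$. By Observation~\ref{O:Aim}, the function $d_{2^*}-\beta_\eta$ is at most $4R$ on $(z_b,z_a)$. This function is non-negative, and it is additive along the reversed path $P(z_a,z_b)$. So it is at most $4R$ on $(z_h,z_g)$, and at most $8R$ on $(h,g)$. By Lemma~\ref{L:Slope}, the ray $[h,\eta)$ covers $\sigma_{2^*}(h,g)$ up to $16R$. The cut $x$ of $P(g,h)$ is at least $2D$ steps away from both ends of this side, and a spur has at most $C$ steps. Hence $x$ and the step preceding it lie on $[b,\eta)$, and this step points towards $b$. Finally, $z_f$ lies at distance at least $D$ from the beginning of the part of type $2$ of $P(z_a,z_b)$. So $|xb|\le|\tau|-D+O(R)$, and $f$ is good.

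A late joint which is not good can thus only be inserted to the left of another one. So the largest position of such a joint never increases, and it drops when the joint realizing it is deleted. Eventually all late joints are good, which proves \eqref{E:Claim}.

\smallskip
\textbf{Conclusion.} Once \eqref{E:Claim} holds, consider the next deletion of the joint adjacent to $a$. Its right neighbour $h$ is late or equal to $b$. In both cases $n(a,h)>L$ and $n(a,b)>L$; for $h=b$, this is because some joint must remain. So the joint $f=\pi(a,h)=\pi(a,b)$ is inserted next to $a$. For every subsequent right neighbour $h'$ of $f$, \eqref{E:Claim} gives $\pi(a,h')=f$. The pair of letters meeting at $f$ is therefore normal for ever, and $f$ is permanent. This contradicts the choice of $a$ and $b$.
\end{proof}

\begin{theorem}\label{T:Main}
Let a group $\Gamma$ act properly and cocompactly, by automorphisms, on a thick locally finite building of type $\tA$, $\tC$ or $\tG$. Then $\Gamma$ admits a finite complete rewriting system. If the action preserves types, then all left-hand sides can be chosen of length two.
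\end{theorem}

\begin{proof}
Suppose that the action preserves types. The finitely many rules \eqref{E:Rules} hold in $\Gamma$, and $S$ generates $\Gamma$ as a monoid. By Propositions~\ref{PR:Terminate} and~\ref{PR:Local}, every maximal sequence of rewritings of a word representing $h$ is finite and ends at $\NF(h)$. So the system is complete, and it presents~$\Gamma$.

In general, the type-preserving elements form a subgroup of finite index. A group admits a finite complete rewriting system as soon as a subgroup of finite index does \cite{GrSm}.
\end{proof}

The class of groups in the theorem is closed under taking subgroups of finite index. So, within this class, the finite index question recalled in the introduction has a positive answer.

The Bruhat--Tits building of an almost simple group of rank two satisfies our hypotheses. This gives

\begin{corollary}
Let $\mathbf{G}$ be an almost simple algebraic group of $K$-rank two over a non-archimedean local field $K$. Every cocompact lattice in $\mathbf{G}(K)$ admits a finite complete rewriting system.
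\end{corollary}

Neither linearity nor residual finiteness was used in the proof. Titz Mite and Witzel~\cite{TMW} constructed simple groups with property~(T) acting properly and cocompactly on exotic buildings of type $\tC$. Theorem~\ref{T:Main} applies to them, and yields

\begin{corollary}
There exist infinite simple groups with Kazhdan's property~(T) admitting a finite complete rewriting system.
\end{corollary}

\end{document}
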